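\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textsl{#1}\ }

\begin{document}

\title[Orthogonal lifts of curves over invariants]
{Orthogonal lifts of curves over invariants for representations of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Alekseevsky, Kriegl, Losik and Michor that real
analytic curves and nonflat smooth curves in the orbit space of a compact Lie
group representation have orthogonal lifts of the same class, unique up to a
constant in the group. We also characterize the smooth curves with smooth
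orthogonal lifts, and we give sharp bounds for the derivatives of all orders.
\end{abstract}

\maketitle

\section*{Table of contents}
\noindent 1. Introduction\\
2. Invariants and constraints\\
3. Local orthogonal lifting of curves\\
4. Estimates for orthogonal lifts\\
5. Global orthogonal lifting of curves

\section{Introduction}

Alekseevsky, Kriegl, Losik and Michor \cite{AKLM} posed the following problem.
Let a compact Lie group $G$ act orthogonally on a Euclidean space $V$, and let
$\sigma:V\to\R^n$ be formed by homogeneous generators, of degrees at most $d$,
of the algebra of invariant polynomials. Then $\sigma(V)$ is a model of the orbit
space. When is a smooth curve $c$ in $\sigma(V)$ of the form $\sigma\circ x$ for a
smooth curve $x$ in $V$? For the symmetric group this asks for smooth roots of a
polynomial with only real roots \cite{roots}. They found local lifts of real
analytic curves, and global lifts of \emph{nonflat} smooth curves. The latter are,
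roughly, those which have no contact of infinite order with more singular strata.

A lift may be multiplied by any curve in $G$. The natural way to remove this
freedom is to ask for an \emph{orthogonal} lift:
\[
\langle x'(t),X x(t)\rangle=0\qquad\text{for all $X$ in the Lie algebra $\g$.}
\]
In mechanical terms, one wants to recover a motion with zero momentum from its
invariants. Over the regular orbits this is parallel transport, but the connection
is unbounded near the singular orbits. It was conjectured in \cite[2.2]{AKLM} that
a nonflat curve nevertheless has a smooth orthogonal lift, unique up to a constant
in $G$. This was proved in \cite[4.2]{AKLM} for polar representations, with $G$
connected for the uniqueness. In that case the connection is flat and the problem
reduces to a finite group.

In this paper we prove the conjecture for all representations, together with its
real analytic version (5.2), and for all proper isometric actions (5.3). We then
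drop the nonflatness. Every smooth curve has an orthogonal $C^1$-lift with a
complete Taylor expansion at each point (5.4), and we give a necessary and
sufficient condition for the existence of a smooth orthogonal lift (5.6). These
results use the first case of the following inequalities (4.4), which hold for each
$k\ge1$ and every orthogonal lift $x$ of $c$:
\[
\|x^{(k)}\|_{L^{1/(k-1)}}\le C\max_i\|c_i\|_{C^{kd-1,1}}^{1/\deg\sigma_i}.
\]
Both the exponent $1/(k-1)$ and the number $kd$ of derivatives are optimal. For
$k\ge3$ we know of no earlier inequality of this kind even for the roots of
polynomials.

The algorithm of \cite{AKLM} alternates between passing to a slice and dividing
by the parameter. Orthogonality does not survive the first operation. We replace
it by a time dependent affine condition on the velocity (2.4), and show that the
class of these conditions is stable under both operations (2.6, 2.7).

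Lifts of finite differentiability were studied in \cite{KLMR}. Parusi\'nski and
Rainer \cite{PR} proved that $C^{d-1,1}$-curves have Lipschitz lifts, that
$C^d$-curves have $C^1$-lifts, and that real analytic curves have global real
analytic lifts; see also the survey \cite{survey}. In these works differentiable
orthogonal lifts are obtained only for polar representations. Orthogonality is a
real restriction: a $C^d$-curve need not have a differentiable orthogonal lift
(5.5). The case $k=1$ of the inequality above is essentially
\cite[Theorem 1]{PR}, which extends Bronshtein's theorem \cite{Br}. Integrability
of second derivatives of eigenvalues of Hermitian matrices was shown in \cite{Ra}.
From \cite{PR} we take the idea of combining slices with rescaling. The choice of
scales in 4.3 is modelled on the decompositions of nonnegative functions in
\cite{FP} and \cite{Bony}.

\section{Invariants and constraints}

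\sub{2.1. The setting.}
Let $G\to O(V)$ be a finite dimensional representation of a compact Lie group.
Let $\sigma_1,\dots,\sigma_n$ be homogeneous generators of $\R[V]^G$ of positive
degrees $d_i\le d$. Adding a generator if necessary, we assume that
$\sigma_1(x)=|x|^2$, so $d\ge2$. The mapping $\sigma=(\sigma_1,\dots,\sigma_n)$ is
proper and its fibers are the orbits. For $\lambda\in\R$ and $p\in\R^n$ put
$\lambda\cdot p=(\lambda^{d_i}p_i)_i$. Then $\sigma(\lambda x)=\lambda\cdot\sigma(x)$,
and
\begin{equation}\label{dom}
|p_i|\le C\,p_1^{d_i/2}\qquad\text{for }p\in\sigma(V).
\end{equation}
Throughout, $c:I\to\sigma(V)$ is a curve on an open interval, of class at least
$C^1$ as a curve in $\R^n$. We write $f=c_1$, so that $|x|^2=f$ for each lift $x$.

\sub{2.2. Orthogonal lifts.}
A lift $x$ of $c$ is \emph{orthogonal} if it is locally absolutely continuous and
$x'(t)\perp\g x(t)$ for almost all $t$. For a $C^1$-lift this then holds for all $t$.

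A function is \emph{flat} at $t_0$ if it is $O(|t-t_0|^m)$ for all $m$. We call a
$C^1$-curve $x$ \emph{formally smooth} if for each $t_0$ there is a smooth curve
$p$ such that $x-p$ and $x'-p'$ are flat at $t_0$.

\sub{2.3. Nonflat curves.}
Let $c$ be smooth. For $x\in\sigma^{-1}(c(t))$ put
\[
D_s(t)=|{\textstyle\bigwedge^s}d\sigma(x)|^2 .
\]
This is the sum of the principal $s\times s$ minors of the Gram matrix
$(\langle d\sigma_i(x),d\sigma_j(x)\rangle)$, so it is a polynomial in $c(t)$. We
call $c$ \emph{nonflat at} $t_0$ if each $D_s$ which is flat at $t_0$ vanishes near
$t_0$, and \emph{nonflat} if this holds at all points. Real analytic curves are
nonflat.

The hypothesis used in \cite[4.1, 4.2]{AKLM} is that for some $r$ all minors of the
Gram matrix of size $>r$ vanish along $c$, while at each point some minor of size
$r$ is not flat. It implies that $c$ is nonflat, because $D_r$ dominates all minors
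of size $r$, and $D_{s+1}\le CD_s$ locally.

\sub{2.4. Constraints.}
A \emph{constraint} on $I\times V$ is a pair $(A,B)$, where $A(t,x)$ is a positive
definite symmetric operator on $V$, $B(t,x)\in V$, and
\[
A(t,gx)=gA(t,x)g^{-1},\qquad B(t,gx)=gB(t,x)\qquad(g\in G).
\]
It is \emph{of class} $m$ if the derivatives $\partial_t^j\partial_x^\alpha(A,B)$
exist and are continuous for $j\le m$ and all $\alpha$. All constraints are assumed
to be of class $0$ at least. A locally absolutely continuous curve $x$ is
\emph{horizontal} if
\[
A(t,x)\,x'+B(t,x)\perp\g x\qquad\text{almost everywhere.}
\]
If $x$ is horizontal then so is $gx$ for constant $g\in G$. Orthogonality is the
case $A=\mathrm{Id}$, $B=0$.

The triple $(c,A,B)$ is called smooth if its members are smooth. It is called real
analytic if moreover $c$ is real analytic and $A,B$ are real analytic near the set
$\{(t,x):\sigma(x)=c(t)\}$.

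\sub{2.5. Rescaling.}
Let $\ell,M>0$. The substitution $x(t_0+\ell s)=Mu(s)$ turns horizontal lifts for
$(c,A,B)$ into horizontal lifts for the triple
\[
M^{-1}\cdot c(t_0+\ell s),\qquad A(t_0+\ell s,Mu),\qquad
\frac{\ell}{M}B(t_0+\ell s,Mu).
\]
We call this \emph{rescaling by} $(t_0,\ell,M)$. If $V^G=0$ then $B(t,0)=0$, and
the third entry equals
\begin{equation}\label{scale}
\ell\int_0^1\partial_xB(t_0+\ell s,\theta Mu)\,u\,d\theta .
\end{equation}
So it is $O(\ell)$, however small $M$ may be.

\begin{stmt}{2.6. Division Lemma.}
Let $V^G=0$ and let $(A,B)$ be a constraint of class $m$. Put
$\tilde c(t)=t^{-1}\cdot c(t)$, $\tilde A(t,u)=A(t,tu)$, and
\[
\tilde B(t,u)=\int_0^1\Big(\big(\partial_xA(t,\theta tu)u\big)u
+\partial_xB(t,\theta tu)u\Big)\,d\theta .
\]
Then $(\tilde A,\tilde B)$ is a constraint of class $m$. Away from $t=0$, the curve
$x(t)=tu(t)$ is a horizontal lift for $(c,A,B)$ if and only if $u$ is one for
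$(\tilde c,\tilde A,\tilde B)$.

If $(c,A,B)$ is smooth or real analytic and $c(0)=0$, then the new triple has the
same property, also at $t=0$, and $\tilde c$ is nonflat at $0$ if and only if $c$ is.
\end{stmt}

\begin{proof}
Equivariance and regularity of $(\tilde A,\tilde B)$ are visible from the formulas.
Since $B(t,0)=0$ we have
\[
A(t,x)x'+B(t,x)=A(t,0)u+t\big(\tilde A(t,u)u'+\tilde B(t,u)\big).
\]
The symmetric operator $A(t,0)$ commutes with $G$. So $XA(t,0)$ is skew for
$X\in\g$, that is, $A(t,0)u\perp\g u=\g x$. This proves the equivalence.

Let $c$ be smooth with $c(0)=0$. Since $f\ge0$ we have $f=O(t^2)$, so
$c_i=O(t^{d_i})$ by \eqref{dom}. Thus $\tilde c$ is smooth or real analytic with $c$,
and it lies in the closed set $\sigma(V)$. Finally
$d\sigma_i(tu)=t^{d_i-1}d\sigma_i(u)$ gives
$t^{2sd}\tilde D_s\le D_s\le\tilde D_s$ for $|t|\le1$.
\end{proof}

\sub{2.7. Passing to a slice.}
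Let $v\in V$ and $H=G_v$. Choose an $H$-invariant splitting $\g=\h\oplus\m$ and an
$H$-invariant inner product on $\m$. Split the normal space $N=(\g v)^\perp$
orthogonally as $F\oplus W$ with $F=N^H$. Since $F$ contains $v$ and $V^G$,
\begin{equation}\label{dim}
\dim W<\dim V\qquad\text{if }v\ne0\text{ or }V^G\ne0 .
\end{equation}
We write points of $N$ as $z=y+u$ with $y\in F$ and $u\in W$. Let $\tau$ be formed by
homogeneous generators of $\R[W]^H$, with $\tau_1(u)=|u|^2$.

We use the slice theorem in the following form, see \cite[3.5]{AKLM} or
\cite[Section 2]{PR}. Let $S_\eps$ be the open ball of radius $\eps$ about $v$ in $N$.
\emph{For small $\eps$ the natural map $G\times_HS_{4\eps}\to V$ is a real analytic
open embedding. There are a neighborhood $O$ of $\sigma(v)$ in $\R^n$ with
$\sigma^{-1}(O)\subset G S_\eps$, and a real analytic map $\psi$ on $O$, such that}
\[
\psi(\sigma(y+u))=(y,\tau(u))\qquad\text{for }y+u\in S_\eps\cap\sigma^{-1}(O).
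\]
We shrink $O$ so that each derivative of $\psi$ is bounded.

As is well known, $\tau$ may be chosen of degrees $\le d$. Indeed, grade $\R[N]^H$
with $v$ as origin, and let $\mathfrak n$ be the ideal of elements vanishing at $v$.
Expanding $\psi$ at $\sigma(v)$ shows that the polynomials $\sigma_i|_N-\sigma_i(v)$
span $\mathfrak n/\mathfrak n^2$. So this graded space vanishes in degrees $>d$. We
always choose $\tau$ in this way.

For $z\in S_{4\eps}$ we have the linear isomorphism
\[
\Phi_z:\m\oplus F\oplus W\to V,\qquad\Phi_z(\xi,a,b)=\xi z+a+b .
\]
Write $\Phi_z^*A(t,z)\Phi_z=(A_{ij})$ and $\Phi_z^*B(t,z)=(B_i)$ in blocks, where the
indices $1,2,3$ refer to $\m,F,W$. Suppose that $c$ has values in $O$, and put
$(y,\hat c)=\psi\circ c$. Evaluating the blocks at $(t,y(t)+u)$, define
\begin{align*}
\hat A(t,u)&=A_{33}-A_{31}A_{11}^{-1}A_{13},\\
\hat B(t,u)&=A_{32}\,y'(t)+B_3-A_{31}A_{11}^{-1}\big(A_{12}\,y'(t)+B_1\big)
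\end{align*}
for $|u|<3\eps$. These are $H$-equivariant, and $\hat A$ is positive definite, being
a Schur complement in a positive definite matrix. Fix a smooth radial function
$\chi:W\to[0,1]$ which is $1$ for $|u|\le\eps$ and $0$ for $|u|\ge2\eps$, and replace
the pair by $(\chi\hat A+(1-\chi)\mathrm{Id},\chi\hat B)$. This gives a constraint for
$H$ on all of $W$. The cutoff does not affect the lifts of $\hat c$, which satisfy
$|u|<\eps$.

\begin{stmt}{Reduction Lemma.}
On any subinterval, the horizontal lifts for $(c,A,B)$ are exactly the curves
$x=\gamma\,(y+u)$, where $u$ is a horizontal lift for $(\hat c,\hat A,\hat B)$ and
$\gamma$ is a curve in $G$ with
\begin{equation}\label{xi}
\gamma^{-1}\gamma'=\xi:=-A_{11}^{-1}\big(A_{12}y'+A_{13}u'+B_1\big).
\end{equation}
This is a bijection between the lifts $x$ modulo constants in $G$ and the lifts $u$
modulo constants in $H$.

In both directions it preserves the classes of locally Lipschitz curves and of
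$C^1$-curves. If $(c,A,B)$ is smooth then so is $(\hat c,\hat A,\hat B)$, the bijection
preserves smoothness and formal smoothness, and $c$ and $\hat c$ are nonflat at the
same points. If $(c,A,B)$ is real analytic then so is the new triple, and the
bijection preserves real analyticity.
\end{stmt}

\begin{proof}
Let $x$ be a locally absolutely continuous lift of $c$. Project it from
$G\times_HS_\eps$ to $G/H$, and lift the result to a curve $\gamma$ in $G$ with
$\xi=\gamma^{-1}\gamma'\in\m$. Locally $\gamma=\gamma_0h$, where $\gamma_0$ is a real
analytic function of $x$, obtained from a local section of $G\to G/H$, and the curve
$h$ in $H$ solves
\begin{equation}\label{conn}
h'h^{-1}=-(\gamma_0^{-1}\gamma_0')_{\h}.
\end{equation}
Then $z=\gamma^{-1}x$ lies in $S_\eps$, and $z=y+u$ for a lift $u$ of $\hat c$. The only
freedom is to replace $(\gamma,u)$ by $(\gamma h_0^{-1},h_0u)$ with constant $h_0\in H$.

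We have $x'=\gamma\,\Phi_z(\xi,y',u')$ and $\g z=\Phi_z(\m\oplus0\oplus\h u)$. By
equivariance, $x$ is therefore horizontal if and only if
\[
A_{11}\xi+A_{12}y'+A_{13}u'+B_1=0,\qquad
A_{31}\xi+A_{32}y'+A_{33}u'+B_3\perp\h u .
\]
The first condition is \eqref{xi}. Inserted into the second, it gives
$\hat Au'+\hat B\perp\h u$. Conversely, for given $u$, equation \eqref{xi} has a
solution $\gamma$, unique up to a constant left factor. This proves the bijection.

In either direction we have solved a linear differential equation, \eqref{conn} or
\eqref{xi}, whose coefficient is an explicit function of the given curve and its
first derivative. This yields the statements on regularity. For formal smoothness,
note that a change of the coefficient which is flat at $t_0$ changes the solution
with given value at $t_0$, and its derivative, by flat terms.

It remains to compare the functions $D_s$ and $\hat D_s$. Write $\asymp$ for equality
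up to positive factors which are locally bounded above and below. The map
$d\sigma(z)$ vanishes on $\m z$. Each of $\sigma|_N$ and $\mathrm{Id}_F\times\tau$ is
locally a smooth function of the other. Hence
\[
|{\textstyle\bigwedge^s}d\sigma(z)|\asymp|{\textstyle\bigwedge^s}d(\sigma|_N)(z)|
\asymp|{\textstyle\bigwedge^s}d(\mathrm{Id}_F\times\tau)(z)|.
\]
With $q=\dim F$ we get $D_s\asymp1$ for $s\le q$, and
$D_{q+s}\asymp\hat D_s+\dots+\hat D_{s+q}\asymp\hat D_s$.
\end{proof}

\section{Local orthogonal lifting of curves}

Let $\Omega\subset I$ be the set of points near which the dimension and the number
of components of the isotropy groups over $c(t)$ are constant. In the situation of
2.7 the isotropy group of $y+u$ is $H_u$, so $c$ and $\hat c$ have the same set
$\Omega$.

\begin{stmt}{3.1. Lemma. Lifting at orbits of constant type.}
The set $\Omega$ is open and dense. Near each point of $\Omega$ there is a horizontal
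lift, unique up to a constant in $G$. It is smooth if $(c,A,B)$ is smooth.
\end{stmt}

\begin{proof}
In a given open interval choose $t_0$ for which the pair (dimension, number of
components) is lexicographically minimal, and use the slice at a point over $c(t_0)$.
Since $H_u\subset H$, minimality gives $H_u=H$ for $t$ near $t_0$. So $t_0\in\Omega$.

For any $t_0\in\Omega$ we likewise have $H_u=H$ near $t_0$, so $u\in W^H=0$. Thus the
only lift of $\hat c$ is $0$, and the reduction lemma gives the assertion.
\end{proof}

In particular, for a smooth curve $c$ the functions
\begin{equation}\label{kappa}
\kappa_j:\Omega\to[0,\infty),\qquad\kappa_j(t)=|x^{(j)}(t)|\qquad(j\ge1)
\end{equation}
do not depend on the choice of the local orthogonal lift $x$. They are invariants
of $c$.

\begin{stmt}{3.2. Theorem. Local lifts of nonflat curves.}
Let $(c,A,B)$ be smooth and let $c$ be nonflat at $0$.
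\begin{enumerate}
\item[(a)] There is a smooth horizontal lift near $0$. It is real analytic if the
triple is.
\item[(b)] Any two formally smooth horizontal lifts differ near $0$ by a constant
in $G$.
\item[(c)] Two smooth horizontal lifts with the same Taylor series at $0$ agree
near $0$.
\end{enumerate}
\end{stmt}

\begin{proof}
We use induction on $\dim V$, for all compact groups and all constraints at once.
For $V=0$ there is nothing to prove.

\step{Step 1.}
Suppose that $V^G\ne0$ or $c(0)\ne0$. Pass to the slice at a point $v$ over $c(0)$.
By \eqref{dim} the theorem holds for $(\hat c,\hat A,\hat B)$, and the reduction lemma
gives (a) and (b). For (c) take $v=x_1(0)=x_2(0)$ and write $x_i=\gamma_i(y+u_i)$ with
$\gamma_i(0)=e$. By \eqref{conn} the Taylor series of $x_i$ determines those of
$\gamma_i$ and $u_i$. So $u_1=u_2$ near $0$, and then $\gamma_1=\gamma_2$ by \eqref{xi}.

\step{Step 2.}
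Suppose that $V^G=0$, $c(0)=0$, and that $f$ is not flat at $0$. Since $f\ge0$, its
order at $0$ is an even number $2r$. Every lift vanishes at $0$. So by 2.6 the
substitution $x=tu$ is a bijection between the formally smooth horizontal lifts of
$c$ and those of $\tilde c$, and it respects smoothness and real analyticity. The
curve $\tilde c$ is nonflat at $0$ and its first component has order $2r-2$. After $r$
divisions we are in step 1.

\step{Step 3.}
Suppose that $V^G=0$ and that $f$ is flat at $0$. There are no linear invariants, so
$4f\le D_1\le Cf$ near $0$. By nonflatness $D_1$, and hence $f$, vanishes near $0$.
The only lift is $0$.
\end{proof}

\sub{3.3. Remark.}
Nonflatness is necessary for (c). Suppose that $c$ has a smooth horizontal lift but
fails to be nonflat at $0$. Both reductions preserve this situation. So the algorithm
ends with $V^G=0$ and a lift $x$ which is flat at $0$ and has nonzero germ there. Some
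finite subset of $G$ has no common nonzero fixed vector, so it contains a $g$ with
$gx\ne x$ as germs. Undoing the reductions for $x$ and $gx$, we get two different germs
of horizontal lifts with the same Taylor series.

\section{Estimates for orthogonal lifts}

In this section $k\ge1$ is fixed, $K=kd$, and $J=(-1,1)$.

\sub{4.1. A scale invariant quasi-norm.}
For a measurable function $w$ we denote by $w',w'',\dots$ its successive approximate
derivatives. They agree with ordinary derivatives where those exist, and they obey
the product and chain rules. They exist and vanish almost everywhere on $\{w=0\}$, by
Lebesgue's density theorem. For measurable $E\subset J$ put
\[
[w]_E=\|w\|_{L^\infty(E)}+\sum_{j=1}^{k-1}\Big(\int_E|w^{(j)}|^{1/j}\Big)^j .
\]
Finiteness of $[w]_E$ includes the existence of these derivatives almost everywhere
on $E$. The following properties will be used.
\begin{enumerate}
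\item[(a)] $[w]$ is invariant under affine changes of the parameter.
\item[(b)] We have $[w_1+w_2]\le C([w_1]+[w_2])$ and $[w_1w_2]\le C[w_1][w_2]$, and
also $[w]\le C(\|w\|_\infty+[w'])$.
\item[(c)] If $\Psi(t,z)$ is of class $C^{k-1}$, with derivatives of orders
$0,\dots,k-1$ bounded by $L$ along the graph of $z(t)$, then $[\Psi(t,z(t))]\le CL$,
where $C$ depends on a bound for $[z]$.
\item[(d)] If $E$ is covered by countably many sets $E_\nu$ with
$[w]_{E_\nu}\le a_\nu$, then $[w]_E\le k\,\|(a_\nu)\|_{\ell^{1/(k-1)}}$, where
$1/0=\infty$.
\end{enumerate}
Here (a) and (d) are immediate. Properties (b) and (c) follow from the product and
chain rules and from H\"older's inequality
$\|w_1w_2\|_{1/(i+j)}\le\|w_1\|_{1/i}\|w_2\|_{1/j}$.

\sub{4.2. Bounded families.}
A \emph{datum} consists of a $C^{K-1,1}$-curve $c:J\to\sigma(V)$, a constraint $(A,B)$
of class $k-1$ on $J\times V$, a horizontal lift $x$ of $c$ defined on some open subset
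$U\subset J$, and a number $\mu\in(0,1]$, called its \emph{size}. We write $[x']_E$ for
$[x']_{E\cap U}$. A family of data is \emph{bounded} if the following are bounded
uniformly over the family:
\begin{itemize}
\item $c$, and $\mu^{-d}c^{(j)}$ for $1\le j\le K$, in $L^\infty(J)$;
\item $A^{-1}$, $\partial_t^j\partial_x^\alpha A$ and
$\mu^{-1}\partial_t^j\partial_x^\alpha B$ on $J\times\{|x|\le R\}$, for each $j<k$,
each $\alpha$ and each $R$.
\end{itemize}
Constants below may depend on the family, but not on its member. In particular we
may always split a family into finitely many parts.

Let $V^G=0$, and rescale the members of a bounded family by triples $(t_0,\ell,M)$
with $(t_0-\ell,t_0+\ell)\subset J$. We claim:
\begin{equation}\label{bdd}
\parbox{0.82\textwidth}{\emph{If $\ell^k\le M\le1$ and $f\le CM^2$ on
$(t_0-\ell,t_0+\ell)$, then the rescaled data form a bounded family of size $1$.}}
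\end{equation}
Indeed, the rescaled curves are bounded by \eqref{dom}. Their $K$-th derivatives are
$O(\ell^KM^{-d})=O(1)$, and the intermediate derivatives are bounded by interpolation.
The constraints are bounded by \eqref{scale}.

\begin{stmt}{4.3. Proposition.}
For each bounded family there is a constant $C$ with
$[x']_{[-1/2,1/2]}\le C\mu$ for all members.
\end{stmt}

\begin{proof}
We say that the estimate holds \emph{near $0$} if $[x']_{[-\delta,\delta]}\le C\mu$
for some $\delta>0$ depending only on the family. It suffices to prove this, since it
may be applied to the family of all rescalings by $(t_0,\frac12,1)$ with
$|t_0|\le\frac12$. We use induction on $\dim V$, the case $V=0$ being trivial.

\step{Step 1. The estimate holds near $0$ if $V^G\ne0$, or if $f(0)\ge\eta>0$ for all
members.}
The points $c(0)$ lie in a compact set which is covered by finitely many of the
neighborhoods $O$ of 2.7, all with $\dim W<\dim V$. For some $\delta$, each $c$ maps
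$(-2\delta,2\delta)$ into one of them. We apply the reduction lemma on each component
of $U\cap(-2\delta,2\delta)$.

The derivatives of $(y,\hat c)=\psi\circ c$ of orders $1,\dots,K$ are $O(\mu^d)$.
Since $k\le K-1$, the formulas for $\hat A$ and $\hat B$ show that the reduced data,
rescaled by $(0,2\delta,1)$, form bounded families with the same sizes $\mu$. By
induction $[u']\le C\mu$ on $[-\delta,\delta]$. For $z=y+u$ we get $[z']\le C\mu$ and
$[z]\le C$, and then $[\xi]\le C\mu$ by \eqref{xi} and 4.1.

Regard $\gamma$ and $\xi$ as operators on $V$. Since $\gamma'=\gamma\xi$, the derivative
$\gamma^{(j)}$ is $\gamma$ times a sum of products $\xi^{(i_1)}\cdots\xi^{(i_m)}$ with
$\sum(i_a+1)=j$. So $[\gamma]\le C$ by H\"older's inequality. Now
$x'=\gamma(\xi z+z')$ gives $[x']\le C\mu$.

Note that if $f\ge\eta$ on all of $J$, we get the estimate on $[-\frac12,\frac12]$.

\step{Step 2. Reduction to size $1$.}
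From now on $V^G=0$. Rescale by $(0,1,M)$ with $M=\max(\mu,f(0)^{1/2})$. The numbers
$M$ are bounded. So by \eqref{dom} and \eqref{scale} we get a bounded family with sizes
$\mu/M$, and the estimate for it is the one we want. The members with $M>\mu$ now have
$f(0)=1$ and are covered by step 1. The others have size $1$.

So let $\mu=1$. We prove the following statements by induction on $r$.
\begin{itemize}
\item[$(E_r)$] For $0\le r<k$: the estimate holds near $0$ if there is $\eta>0$ with
$\max_{j\le2r+1}|f^{(j)}(0)|\ge\eta$ for all members.
\item[$(E_k)$] The estimate holds near $0$ without further hypothesis.
\end{itemize}
Let $r<k$. Then $f^{(2r+2)}$ is bounded, since $K\ge2k$. If $|f^{(2r+1)}(0)|\ge\eta$,
then Taylor's formula and $f(\pm h)\ge0$, for a small fixed $h$, give a positive lower
bound for $\max_{j\le2r}|f^{(j)}(0)|$. Thus $(E_0)$ follows from step 1. For $1\le r<k$
we use this remark and $(E_{r-1})$ to reduce to the case $|f^{(2r)}(0)|\ge2\eta$, with a
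new $\eta$. So we may assume that
\begin{equation}\label{nondeg}
|f^{(2r)}|\ge\eta\quad\text{on }(-2\delta,2\delta),\qquad
\text{for a fixed }\delta\le\tfrac12 .
\end{equation}

\step{Step 3. Proof of $(E_r)$ if $r\ge2$ or $r=k$.}
For $r=k$ put $\delta=\frac12$. Consider the bounded function
\[
\rho(t)=\max_{j<2r}|f^{(j)}(t)|^{1/(2r-j)},
\]
and fix $a\in(0,1]$ with $a\rho\le\frac12$ for all members. For each $t$ with
$|t|\le\delta$ and $\rho(t)>0$, rescale by $(t,\ell,\ell^r)$, where $\ell=a\rho(t)$.
Taylor's formula gives $f\le C\ell^{2r}$ on $(t-\ell,t+\ell)$. So by \eqref{bdd} all
these data together form a bounded family. The rescaled function
$\ell^{-2r}f(t+\ell s)$ has a derivative of some order $j<2r$ whose modulus at $s=0$ is
$a^{j-2r}\ge1$. Hence $(E_{r-1})$ applies. Scaling back, we find $b>0$ such that
\[
[x']_{J_t}\le C\rho(t)^{r-1},\qquad J_t=[t-b\rho(t),\,t+b\rho(t)].
\]
By Besicovitch's covering theorem, countably many intervals $J_{t_\nu}$ with bounded
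overlap cover $\{|t|\le\delta,\ \rho>0\}$. On $\{\rho=0\}$ we have $x=0$, so this set
contributes nothing. By 4.1(d) it remains to bound the sequence $\rho(t_\nu)^{r-1}$ in
$\ell^{1/(k-1)}$.

For $r=k$ this follows from $\sum\rho(t_\nu)\le C$. Let $2\le r<k$. We have
$\rho\ge|f^{(2r-1)}|$, so by \eqref{nondeg} the set $\{|t|\le\delta,\ \rho\le\lambda\}$
has diameter at most $2\lambda/\eta$. By bounded overlap, the number of $\nu$ with
$\lambda/2<\rho(t_\nu)\le\lambda$ is bounded independently of $\lambda$. Since $r-1>0$,
the sum is dominated by a geometric series.

\step{Step 4. Proof of $(E_1)$ if $k\ge2$.}
Here step 3 would only give a bounded contribution from each dyadic scale. We use
the division lemma to make these contributions summable.

By step 1 we may assume that $f(0)$ is as small as we wish. Since $f\ge0$, then $f'(0)$
is small too, and the derivative $f''$ in \eqref{nondeg} is positive. So $f'(t_0)=0$ for
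some $|t_0|<\delta/4$. After rescaling by $(t_0,\delta,1)$ we have to estimate $x'$ on
$[-\frac12,\frac12]$, knowing that
\[
C^{-1}(\eps^2+t^2)\le f(t)\le C(\eps^2+t^2)\quad\text{on }J,\qquad
\eps=f(0)^{1/2}\le\tfrac14 .
\]
If $\eps>0$, rescale by $(0,2\eps,2\eps)$. By \eqref{bdd} we get a bounded family, in
which $f$ is bounded below on $J$. This gives
\begin{equation}\label{jets}
|c_i^{(j)}(0)|\le C\eps^{d_i-j}\qquad(j<d_i),
\end{equation}
and step 1 gives $[x']_{[-\eps,\eps]}\le C$. For $\eps=0$, \eqref{jets} follows from
\eqref{dom}.

Now put $x=tu$ and pass to the triple $(\tilde c,\tilde A,\tilde B)$ of 2.6. The
constraints $(\tilde A,\tilde B)$ satisfy the bounds of 4.2 with $\mu=1$. Since $K>d$,
Taylor's formula gives
\[
\tilde c_i(t)=\sum_{j\le d_i}\frac{c_i^{(j)}(0)}{j!}\,t^{j-d_i}+t^{-d_i}R_i(t),
\qquad|R_i^{(j)}(t)|\le C|t|^{d_i+1-j}\quad(0\le j\le K).
\]
The term with $j=d_i$ is constant. So for $|t|\ge\eps/4$, $t\ne0$, we obtain from
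\eqref{jets}
\[
|t^j\tilde c^{(j)}(t)|\le C\big(\eps/|t|+|t|\big)\quad(1\le j\le K),\qquad
C^{-1}\le\tilde c_1(t)\le C .
\]
Let $\lambda$ run through the powers of $2$ in $[\eps/2,1/4]$, and rescale the divided
data by $(\pm\frac32\lambda,\lambda,1)$. This multiplies $\tilde B$ by $\lambda$. We get
a bounded family with sizes
\[
\mu_\lambda=\min\big(1,(\eps/\lambda+\lambda)^{1/d}\big),
\]
to which step 1 applies. Thus $[\partial_su]\le C\mu_\lambda$ for $|s|\le\frac12$, where
$t=\lambda(s\pm\frac32)$. In this variable $x'=u+(s\pm\frac32)\partial_su$, and so
\[
\partial_s^j(x')=(j+1)\,\partial_s^ju+(s\pm\tfrac32)\,\partial_s^{j+1}u .
\]
Therefore $|x'|\le C$ for $\lambda\le|t|\le2\lambda$, and
\[
\int_{\lambda\le|t|\le2\lambda}|x^{(j+1)}|^{1/j}\,dt
\le C(\eps/\lambda+\lambda)^{1/(jd)}\qquad(1\le j<k).
\]
The sum of the right hand sides over all $\lambda$ is bounded by two geometric series,
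uniformly in $\eps$. This proves $(E_1)$ and completes the induction.
\end{proof}

\begin{stmt}{4.4. Theorem. Bounds for all derivatives.}
Let $G\to O(V)$ be a representation of a compact Lie group, with $\sigma$ and $d$ as in
2.1. Let $k\ge1$, let $I_0$ be a compact subinterval of a bounded open interval $I$, and
let $c:\bar I\to\sigma(V)$ be of class $C^{kd-1,1}$.

Then every orthogonal lift $x$ of $c$ has approximate derivatives up to order $k$ almost
everywhere, and
\[
\|x^{(k)}\|_{L^{1/(k-1)}(I_0)}\le C\max_i\|c_i\|_{C^{kd-1,1}(\bar I)}^{1/d_i}.
\]
The constant depends only on the representation, $\sigma$, $k$, $I_0$ and $I$.
\end{stmt}

\begin{proof}
Both sides are homogeneous of degree one under $(x,c)\mapsto(\lambda x,\lambda\cdot c)$,
so we may assume that the maximum is at most $1$. Fix $\ell$ smaller than the distance of
$I_0$ from the ends of $I$. The rescalings of all such data by $(t_0,\ell,1)$ with
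$t_0\in I_0$, with the constraint $(\mathrm{Id},0)$, form a bounded family of size $1$.
Apply 4.3.
\end{proof}

For a finite group every locally Lipschitz lift is orthogonal. So the theorem applies to
any continuous choice of the roots of a monic polynomial of degree $d$ with only real
roots and $C^{kd-1,1}$ coefficients; such a choice is locally Lipschitz by
\cite[Corollary 1]{PR}.

\sub{4.5. Sharpness.}
Let $\{\pm1\}$ act on $\R$, let $c(t)=t^2+\eps^2$, and let $k\ge2$. The lift $x=\sqrt c$
has $\|x^{(k)}\|_{L^q(-1,1)}\ge C^{-1}\eps^{1-k+1/q}$. This is unbounded as $\eps\to0$ if
$q>1/(k-1)$, so the exponent cannot be raised.

Let the $d$-th roots of unity act on $\mathbb C$, with invariants $|x|^2$ and $x^d$. Let
$\beta<kd$ and $x(t)=\eps^{\beta/d}e^{it/\eps}$. As $\eps\to0$ the invariants stay bounded
in the H\"older class of order $\beta$, while $|x^{(k)}|=\eps^{\beta/d-k}\to\infty$. So the
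number of derivatives cannot be lowered.

\section{Global orthogonal lifting of curves}

\begin{stmt}{5.1. Gluing Lemma.}
Suppose that horizontal lifts of $c$ are given on open intervals which cover $I$. Then
there is a horizontal lift on $I$ which near each point equals one of the given lifts, up
to a constant in $G$.
\end{stmt}

\begin{proof}
Choose an increasing sequence $(t_\nu)_{\nu\in\mathbb Z}$ tending to the ends of $I$, such
that one of the lifts, say $x_\nu$, is defined near $[t_\nu,t_{\nu+1}]$. By 3.1 we may move
the $t_\nu$ slightly so that they lie in $\Omega$. Then $x_{\nu-1}$ and $x_\nu$ differ near
$t_\nu$ by a constant. Starting from $x_0$, multiply the $x_\nu$ successively by constants
so that they agree near each $t_\nu$.
\end{proof}

\begin{stmt}{5.2. Theorem. Global orthogonal lifts.}
Let $G\to O(V)$ be any representation of a compact Lie group, and let $c:I\to\sigma(V)$ be
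real analytic, or smooth and nonflat.

Then $c$ has a real analytic, respectively smooth, orthogonal lift $x:I\to V$. The smooth
orthogonal lifts of $c$ are exactly the curves $gx$ with constant $g\in G$.
\end{stmt}

\begin{proof}
Existence follows from 3.2(a) and 5.1. Let $x_1$ be another smooth orthogonal lift. By
3.2(b) there is $g\in G$ with $x_1=gx$ near some point. The set of points where $x_1$ and
$gx$ have the same Taylor series is thus nonempty. It is closed, and it is open by 3.2(c).
\end{proof}

For example, let $O(q)$ act on $q\times m$ matrices by left multiplication. The theorem
says that a real analytic curve $P(t)$ of positive semidefinite $m\times m$ matrices of
rank $\le q$ has a real analytic factorization $P=X^\top X$ with $X'X^\top$ symmetric,
unique up to a constant in $O(q)$. For $q=3$ this recovers a motion of $m$ unit masses with
zero angular momentum from their inner products, through all collinear configurations and
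collisions.

\sub{5.3. Proper actions.}
Let a Lie group $G$ act properly and isometrically on a Riemannian manifold $Q$. For
$v\in Q$ the group $H=G_v$ is compact. The exponential map identifies a ball in the normal
space $N$ to the orbit with a slice, and so identifies a neighborhood of $0$ in $N/H$ with
a neighborhood of $Gv$ in $Q/G$. We call a continuous curve $c$ in $Q/G$ real analytic, or
smooth and nonflat, if it has this property at each $t_0$ when read in $N/H$ for a point $v$
over $c(t_0)$.

\begin{stmt}{Corollary.}
Theorem 5.2 holds for curves in $Q/G$. In the real analytic case the manifold, the metric
and the action are assumed to be real analytic.
\end{stmt}

\begin{proof}
For $z$ in the slice, $\Phi_z$ is now an isomorphism $\m\oplus F\oplus W\to T_zQ$. Let
$(A_{ij})$ be the pullback of the metric by $\Phi_z$, and let $B_i=0$. The proof of the
reduction lemma applies unchanged. It turns orthogonal lifts of $c$ into horizontal lifts of
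a nonflat curve, for a constraint on the $H$-module $W$. So 3.2(a)--(c) hold for $c$ at each
point, by step 1 of the proof of 3.2. By (b) the local lifts can be glued as in 5.1, and
uniqueness follows as in 5.2.
\end{proof}

We return to representations and drop the assumption of nonflatness.

\begin{stmt}{5.4. Theorem. Lifts of arbitrary curves.}
Let $G\to O(V)$ be a representation of a compact Lie group, with $\sigma$ and $d$ as in 2.1.
A curve $c:I\to\sigma(V)$ has an orthogonal lift on $I$ which is
\begin{enumerate}
\item[(a)] locally Lipschitz, if $c$ is of class $C^{d-1,1}$;
\item[(b)] of class $C^1$, if $c$ is of class $C^{d,\alpha}$ for some $\alpha\in(0,1]$;
\item[(c)] formally smooth, if $c$ is smooth.
\end{enumerate}
\end{stmt}

\begin{proof}
We prove this for horizontal lifts, with any constraint in (a) and (b) and any smooth
constraint in (c), by induction on $\dim V$. Proposition 4.3 is used with $k=1$.

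\step{Step 1.}
If $V^G\ne0$ or $c(t_0)\ne0$, the reduction lemma and the induction hypothesis give a lift
of the required class near $t_0$. By 5.1 we may thus assume that $V^G=0$. Let $Z$ be the
closed set where $f=0$ in case (a), where $f=f''=0$ in case (b), and where $f$ is flat in
case (c).

\step{Step 2.}
We construct a lift near a zero of $f$ outside $Z$, say $0$. In case (c), finitely many
divisions 2.6 lead to step 1.

In case (b) the zero is isolated. So by step 1 and 5.1 there is a horizontal $C^1$-lift
$x=tu$ on a punctured neighborhood of $0$. By \eqref{dom} we have $c_i=a_it^{d_i}+R_i$, with
$|R_i^{(j)}(t)|\le C|t|^{d_i+\alpha-j}$ for $j\le d$. Hence $\tilde c=t^{-1}\cdot c$ tends to
$a=(a_i)$, and $|t^j\tilde c^{(j)}(t)|\le C|t|^\alpha$ for $1\le j\le d$. For small $\lambda$,
the rescalings of the divided data by $(\pm\frac32\lambda,\lambda,1)$ form a bounded family
with sizes $\lambda^{\alpha/d}$. So 4.3 gives
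\[
|tu'(t)|\le C|t|^{\alpha/d}.
\]
Thus $u'$ is integrable, and $u$ has one-sided limits at $0$. Both lie in the orbit
$\sigma^{-1}(a)$, so they agree after we multiply the left half of $x$ by a constant in $G$.
Then $x'=u+tu'$ has a limit at $0$, and $x$ is of class $C^1$.

\step{Step 3.}
By 5.1 there is a lift $x$ of the required class on each component of $I\setminus Z$. Put
$x=0$ on $Z$. Then $x$ is continuous since $|x|^2=f$, and the condition of horizontality is
void on $Z$. We apply 4.3 to the restriction of $x$ to $I\setminus Z$.

In case (a) it shows that $x'$ is bounded on $I_0\setminus Z$ for each compact $I_0\subset I$.
So $x$ is locally Lipschitz.

In the other two cases $x$ has derivative $0$ at each point of $Z$, because $|x|^2=f$. Let
$0\in Z$. In case (b) we have $c_i=o(t^{d_i})$ by \eqref{dom}, so the curves
$\lambda^{-1}\cdot c(\lambda s)$ tend to $0$ in $C^d(\bar J)$ as $\lambda\to0$. By
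\eqref{scale}, the rescalings by $(0,\lambda,\lambda)$ therefore form a bounded family with
sizes tending to $0$. So $x'(t)\to0$ as $t\to0$.

In case (c) all $c_i$ are flat at $0$. For each $m\ge1$ the rescalings by
$(0,\lambda,\lambda^m)$ form a bounded family of size $1$, which gives
$|x'(t)|\le C_m|t|^{m-1}$. So $x$ and $x'$ are flat at $0$.
\end{proof}

\sub{5.5. Example.}
The H\"older condition in (b) cannot be omitted. Let $S^1$ act on $\mathbb C^2$ by scalar
multiplication, so that $d=2$. For $0<|t|<1$ put
\[
z(t)=t\,\big(1,\ s^{-1/2}e^{is}\big),\qquad s=\log(1/|t|),
\]
and let $z(0)=0$. The invariants $|z_1|^2=t^2$, $|z_2|^2=t^2/s$ and
$\bar z_1z_2=t^2s^{-1/2}e^{is}$ are of class $C^2$, because
$(t^2\phi(s))''=2\phi-3\phi'+\phi''$. For $t>0$, a lift $x=e^{i\theta}z$ is orthogonal if and
only if $d\theta/ds=-1/(s+1)$. Then $\theta\to-\infty$ as $t\to0$, so $x(t)/t$ has no limit.
No orthogonal lift is differentiable at $0$, although $z$ itself is of class $C^1$.

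\medskip
In 5.4(c) one cannot ask for a lift of class $C^{1,\alpha}$, even for square roots
\cite{BBCP}. By 4.4, the invariants $\kappa_j$ defined in \eqref{kappa} always lie in
$L^{1/(j-1)}(\Omega\cap I_0)$ for compact $I_0\subset I$. Their possible unboundedness is the
only obstruction to smoothness.

\begin{stmt}{5.6. Theorem. Existence of smooth orthogonal lifts.}
Let $G\to O(V)$ be a representation of a compact Lie group. For a smooth curve
$c:I\to\sigma(V)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $c$ has a smooth orthogonal lift.
\item[(b)] Each $\kappa_j$ is bounded on $\Omega\cap I_0$, for each compact $I_0\subset I$.
\item[(c)] Every formally smooth orthogonal lift of $c$ is smooth.
\end{enumerate}
\end{stmt}

\begin{proof}
(a) implies (b) by the definition of $\kappa_j$, and (c) implies (a) by 5.4.

(b) implies (c): Let $x$ be a formally smooth horizontal lift for a smooth triple. By 3.1 it
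is smooth on $\Omega$. Suppose that each of its derivatives is bounded on each
$\Omega\cap I_0$. We show by induction on $\dim V$ that $x$ is smooth.

If $V^G\ne0$ or $c(t_0)\ne0$, write $x=\gamma(y+u)$ near $t_0$. Then $u$ is formally smooth.
By differentiating \eqref{conn} we see that the derivatives of $\gamma$, and so those of $u$,
are bounded on $\Omega$ near $t_0$. By induction $u$ is smooth, and hence so is $x$ near $t_0$.

Now let $V^G=0$. We know that $x$ is smooth on $\{f>0\}$. Since $\Omega$ is dense, each
derivative of $x$ is bounded on $\{f>0\}\cap I_0$. At an isolated zero of $f$, the curve $x$
is therefore smooth from either side. By formal smoothness the two Taylor series agree, so $x$
is smooth there.

Let $Z$ be the closed set of the nonisolated zeros of $f$. At its points $f$, and hence $x$, is
flat. On a component of $I\setminus Z$ the curve $x$ is smooth up to each end point in $Z$,
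because its derivatives are bounded, and its Taylor series there is zero. So Taylor's formula
gives
\[
|x^{(j)}(t)|\le C_j\operatorname{dist}(t,Z)^2\qquad(t\notin Z)
\]
near each point of $Z$. By induction on $j$, the derivative $x^{(j)}$ exists everywhere, is
continuous, and vanishes on $Z$.
\end{proof}

\end{document}
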